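\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm d}

\title{Continuous Prices and Multiple Equilibria in Noisy Rational Expectations Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noisy rational expectations models are usually solved by conjecturing a linear price, and continuity is the standard reason for discarding other solutions. We show that continuity does not select linear prices when markets clear almost surely. For all parameter values, Hellwig's economy with finitely many traders has infinitely many nonlinear equilibria whose prices are strictly increasing in every signal, strictly decreasing in supply, and locally H\"older continuous of every order below one. Other continuous equilibria approximate the full-information price and allocation, however large the supply noise. Both results also hold in the Grossman--Stiglitz economy, and their conclusions about prices extend to a continuum of traders. In those two economies we characterize what regularity achieves. Every equilibrium price is a limit in probability of continuous equilibrium prices, whereas the linear price is the only locally Lipschitz one.
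\end{abstract}

\medskip
\noindent\textit{Keywords}: rational expectations, information aggregation, equilibrium uniqueness, supply noise.\\
\textit{JEL codes}: C62, D82, D84, G14.
\clearpage

\section{Introduction}

Investors and public institutions routinely read information from asset prices. CME Group converts federal funds futures prices into probabilities of interest-rate decisions. The Federal Reserve Bank of St.~Louis reports the inflation rate implied by nominal and inflation-indexed Treasury yields.\footnote{CME Group, \emph{FedWatch}; Federal Reserve Bank of St.~Louis, \emph{10-Year Breakeven Inflation Rate}, FRED series T10YIE.} Such readings are imperfect because prices also respond to trades that have nothing to do with information.

The standard accounts of this imperfection are due to \citet{GS} and \citet{Hellwig}. Traders have exponential utility, shocks are normal, and random supply masks private signals. The first model has one informed group, and the second has many traders with different signals. Each has an equilibrium with a linear price, and most applications use that equilibrium. Must a continuous equilibrium price be linear? Does supply noise limit what a continuous price can reveal?

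\citet{BD} and \citet{PV} give the leading answers. The linear Grossman--Stiglitz equilibrium is the only continuous one, and Breon-Drish obtains the same conclusion with a continuum of differently informed traders. These results leave two gaps. They use market clearing at every state, although beliefs are determined only up to events of probability zero. They also do not cover Hellwig's finite economy. There, to our knowledge, the existence of a continuous nonlinear equilibrium has remained open.

The difficulty is that a price must convey information and clear the market at the same time. Changing the price changes the states that traders cannot tell apart, and with them the demands that the price must reconcile. Known nonlinear constructions separate groups of states by jumps in the price. Interpolating across a jump creates new prices, at which the market must again clear.

We construct continuous equilibria under the convention, used for example by \citet{Admati}, that markets clear almost surely. The construction begins by treating a statistic as public. It consists of all signals but the first, together with a combination of the first signal and supply. One dimension of uncertainty then remains. We divide it into finite pools of states, and each pool has a unique market-clearing price. Next we perturb that price so slightly that its level barely changes, but in such a way that its exact value identifies the statistic. Finally, we move one state in each pool to restore exact market clearing.

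The first application gives nonlinear prices that rise with every signal and fall with supply. They can have any prescribed modulus of continuity weaker than the Lipschitz modulus. Thus continuity and monotonicity together do not select a linear equilibrium, whatever the number of traders, their risk tolerances, or their signal precisions.

The second application concerns information aggregation. Every price that would clear the market if the statistic were public is a limit of continuous equilibrium prices. The full-information price is one of them. Supply noise therefore places no positive lower bound on the information that a continuous price leaves unrevealed.

The third application identifies the regularity needed for uniqueness when there is one informed group. Continuous equilibrium prices are dense among all equilibrium prices, but a locally Lipschitz equilibrium price is linear. An extension establishes the same threshold with a continuum of traders. With several informed traders in a finite economy, we do not settle uniqueness among Lipschitz prices, or among continuous prices that clear at every state.

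The paper builds on the study of revelation by prices. \citet{Radner} and \citet{Allen} obtain generic full revelation when private information is finite or has low dimension relative to prices. \citet{Jordan} treats the higher-dimensional case and obtains equilibria arbitrarily close to full revelation. The idea that the exact value of a price can identify a small pool of states, while the composition of the pool adjusts to clear the market, is his. His prices are discontinuous. \citet{PV} construct tractable discontinuous equilibria in the normal model, including nearly revealing ones. Our contribution is to obtain multiplicity with continuous and monotone prices, to obtain approximate revelation with continuous prices, and to locate the threshold for uniqueness.

Two mathematical antecedents are relevant. Our codes use sums of increasing functions to separate the cells of a grid, a device from \citet{Kolmogorov}. Our pooling condition is a risk-adjusted version of the requirement that a function of a random variable equal the variable's conditional mean given that function. \citet{NWZ} prove that such functions generate a dense set of martingale couplings. We need pools that vary continuously and a price that also identifies additional variables.

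Recent work addresses related questions in other markets. \citet{MT} prove that the one-period Gaussian model of \citet{Kyle} has a unique equilibrium without regularity restrictions. Market makers there observe order flow directly, so their information does not depend on the form of the price. \citet{Breugem} studies partial revelation without supply noise under other preferences. We keep the classical preferences and shocks.

Section~\ref{sec:model} describes the economy and reduces market clearing to a pooling condition. Section~\ref{sec:core} gives the construction, and Section~\ref{sec:applications} contains the three applications. Section~\ref{sec:extensions} treats a continuum of traders and discusses clearing at every state. All proofs are in the appendices.

\section{Private Information and Market Clearing}\label{sec:model}

\subsection{Traders, signals, and supply}

A risky asset pays $\theta\sim N(0,1/\tau_0)$ and has supply $z\sim N(\bar z,1/\tau_z)$. The riskless rate is zero. There are $n\geq2$ price-taking traders. Trader $i$ has utility $-\exp(-W/r_i)$ over wealth $W$, with risk tolerance $r_i>0$. A trader may stand for a group with common information.

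The first $k$ traders, where $1\leq k\leq n$, observe signals $s_i=\theta+\varepsilon_i$ with $\varepsilon_i\sim N(0,1/\tau_i)$. The others are uninformed, and we set $s_i=0$ for them. The payoff, supply, and errors are independent, and all precisions are positive and finite. The case $k=1$ is the trading stage of the Grossman--Stiglitz economy. The case $k=n$ is Hellwig's finite economy.

The \emph{state} is $\omega=(s_1,\ldots,s_k,z)$. A Borel function $P(\omega)$ is an \emph{equilibrium price} if there are Borel demand functions $X_i(s_i,p)$ such that, almost surely,
\begin{equation}\label{eq:equilibrium}
 X_i(s_i,P)\in\arg\max_{X\in\R}\E\bigl[-e^{-X(\theta-P)/r_i}\bigm|s_i,P\bigr]
 \quad\text{for all }i,\qquad \sum_iX_i(s_i,P)=z.
\end{equation}
The price \emph{reveals} a random variable if that variable is almost surely equal to a Borel function of $P$. A price is \emph{nonlinear} if it is not almost surely equal to an affine function of the state.

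Write
\[
 T=\tau_0+\sum_{i\leq k}\tau_i,\qquad m=\frac1T\sum_{i\leq k}\tau_is_i,\qquad
 R=\sum_ir_i,\qquad R'=R-r_1.
\]
Given the state, the payoff is $N(m,1/T)$. If all signals were public, trader $i$ would hold $r_iz/R$ at the \emph{full-information price} $P^F=m-z/(RT)$.

\subsection{Residual supply and balanced prices}

Define the \emph{trading statistic} $u\in\R^k$ by
\[
 u_1=r_1Tm-z,\qquad u_j=s_j\quad(2\leq j\leq k).
\]
The pair $(u,m)$ is an invertible linear function of the state. Hence $m$ given $u$ is $N(\mu(u),\sigma^2)$, with $\mu$ affine and $\sigma>0$.

If $u$ is known, trader 1 knows $m$ and demands $r_1T(m-P)$. The remaining traders must then hold, per unit of risk tolerance,
\begin{equation}\label{eq:xi}
 \xi=\frac{r_1TP-u_1}{R'}.
\end{equation}
If they know only $u$, the price $P^0(u)$ and holding $\xi^0(u)$ are the unique solution of
\begin{equation}\label{eq:P0}
 R'\xi^0=r_1TP^0-u_1,\qquad P^0+\xi^0/T=\mu(u)-\sigma^2\xi^0.
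\end{equation}
Both are affine. Set
\[
 t=\frac{m-P^0(u)-\xi^0(u)/T}{\sigma},\qquad c=\frac{\sigma R'}R,\qquad
 \kappa=\frac{r_1T\sigma^2}R.
\]
The variable $t$ measures trader 1's remaining informational advantage. We use $(u,t)$ as affine coordinates for the state and write any price as
\begin{equation}\label{eq:x}
 P=P^0(u)+c\,x(u,t).
\end{equation}
The \emph{price adjustment} $x=0$ gives $P^0$, and $x=t$ gives $P^F$.

Define the risk-adjusted excess return
\begin{equation}\label{eq:h}
 h(t,x)=(t-x)\exp(-\kappa xt-t^2/2).
\end{equation}
A Borel function $y:\R\to\R$ is \emph{balanced} if
\begin{equation}\label{eq:balance}
 \int_\R h(t,y(t))\,\chi(y(t))\,\dd t=0
\end{equation}
for every bounded Borel $\chi$ with compact support. A Borel adjustment $x$ is balanced if $x(u,\cdot)$ is balanced for almost every $u$.

\begin{lemma}[Equilibrium conditions]\label{lem:reduction}
The price $P^0$ is strictly increasing in each signal and strictly decreasing in supply. If $x$ is balanced and the price~\eqref{eq:x} reveals $u$, then it is an equilibrium price, with holdings $X_1=r_1T(m-P)$ and $X_i=r_i\xi$ for $i\geq2$. If $k=1$, every equilibrium price has these two properties.
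\end{lemma}

Balance says that the risk-adjusted excess return averages to zero among states with the same statistic and price. It would be the only equilibrium condition if $u$ were announced. Without an announcement, one real number must also convey $u$.

\section{Equilibrium and the Information Carried by the Price}\label{sec:core}

\subsection{Pools and conditional prices}

Pooling adjacent values of $t$ would produce a step function. We instead let a label $a\in[0,1]$ move back and forth as $t$ increases, and pool the states with the same label.

A \emph{pooling scheme} consists of a grid $-L=t_0<\cdots<t_M=L$, with $M$ even, and smooth positive \emph{speeds} $w_\nu(u,a)$ on $\R^k\times[0,1]$ satisfying
\[
 \int_0^1w_\nu(u,a)\,\dd a=t_\nu-t_{\nu-1},\qquad \nu=1,\ldots,M.
\]
For $u$ outside some compact set, the speeds are required to equal fixed functions of $a$. The pool with label $a$ has one point on each of $M+4$ \emph{branches}. The inner branches are
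\[
 b_\nu(u,a)=\begin{cases}
 t_{\nu-1}+\int_0^aw_\nu(u,\alpha)\,\dd\alpha,&\nu\text{ odd},\\[2pt]
 t_\nu-\int_0^aw_\nu(u,\alpha)\,\dd\alpha,&\nu\text{ even}.
 \end{cases}
\]
The outer branches are $\pm(L+a)$ and, for $a>0$, $\pm(L+1/a)$. The branches cover the real line, and adjacent branches assign the same label to their common endpoint. They therefore define a Lipschitz label function $A_0(u,t)$.

At adjustment $x$, the total excess return in a pool is
\begin{equation}\label{eq:H}
 H(u,a,x)=\sum_{\text{branches }b}|\partial_ab(u,a)|\,h(b(u,a),x),
\end{equation}
where the two unbounded branches contribute zero at $a=0$.

\begin{lemma}[Pool prices]\label{lem:pool}
The equation $H(u,a,x)=0$ has a unique solution $x=q(u,a)$. The function $q$ is smooth and bounded, with bounded derivatives. Moreover, $\sup q<L$ and $\sup_{u,a}H_x(u,a,q(u,a))<0$.
\end{lemma}

Call $x^0(u,t)=q(u,A_0(u,t))$ the adjustment \emph{generated} by the scheme. It is Lipschitz and would clear the market if $u$ were public. The next step makes the announcement unnecessary.

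\subsection{Revealing the trading statistic}

A continuous real function of several variables cannot be one-to-one, but it can be one-to-one on a set of full measure. Call $\varpi:[0,\infty)\to[0,\infty)$ a \emph{weak modulus} if it is continuous, increasing, and concave, with $\varpi(0)=0$ and $\varpi(d)/d\to\infty$ as $d\downarrow0$. A price \emph{has modulus} $\varpi$ if, for some constant $K$,
\[
 |P(\omega)-P(\omega')|\leq K\varpi(|\omega-\omega'|)\quad\text{whenever }|\omega-\omega'|\leq1.
\]
Taking $\varpi(d)=d\log(1/d)$ near zero gives local H\"older continuity of every order below one.

\begin{lemma}[Increasing codes]\label{lem:code}
Fix an integer $J\geq1$, a number $\delta>0$, and a weak modulus $\varpi$. There are increasing homeomorphisms $\Gamma_1,\ldots,\Gamma_J$ of $\R$, and Borel sets $E_1,\ldots,E_J$ with Lebesgue-null complements, such that:
\begin{enumerate}
\item $|\Gamma_j(y)-y|\leq\delta$ and $|\Gamma_j(y)-\Gamma_j(y')|\leq\max\{3|y-y'|,\varpi(|y-y'|)\}$;
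\item the map $(y_1,\ldots,y_J)\mapsto\sum_j\Gamma_j(y_j)$ is one-to-one on $E_1\times\cdots\times E_J$.
\end{enumerate}
\end{lemma}

We apply the codes to several numbers whose average is the pool price and whose differences identify $(u,a)$. The average of the coded numbers is within $\delta$ of the pool price and reveals the pool. The small price error still violates market clearing, and the following result removes it.

\begin{theorem}[Continuous implementation]\label{thm:implementation}
Let $x^0$ be generated by a pooling scheme. For every $\epsilon>0$ and every weak modulus $\varpi$, there is a nonlinear equilibrium price $P$ that has modulus $\varpi$, reveals $u$, and satisfies
\[
 \sup_{u,t}\bigl|P(u,t)-P^0(u)-c\,x^0(u,t)\bigr|<\epsilon.
\]
\end{theorem}

The correction uses the branch $L+a$, on which the asset is underpriced. Where coding raises the price, we increase the speed of this branch. Its favorable state becomes more likely within the pool, and traders are again willing to hold the residual supply. The speeds must still add up to the length of the branch, which a small common price shift at each $u$ ensures. Although the codes have unbounded slopes, their errors oscillate as the label changes. The accumulated correction therefore has a small Lipschitz constant.

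\section{Monotone Prices, Information Aggregation, and Uniqueness}\label{sec:applications}

\subsection{Nonlinear prices with the usual responses}

One might try to exclude nonlinear equilibria by requiring good news to raise the price and extra supply to lower it. A symmetric pooling scheme shows that this is not enough.

\begin{theorem}[Monotone nonlinear equilibria]\label{thm:monotone}
For all parameter values, every $\epsilon>0$, and every weak modulus $\varpi$, there is a nonlinear equilibrium price with modulus $\varpi$ that is strictly increasing in each signal and strictly decreasing in supply. It reveals $u$ and satisfies $\sup|P-P^0|<\epsilon$. In particular, there are infinitely many such equilibria.
\end{theorem}

In Hellwig's finite economy, these prices reveal $n-1$ of the $n$ private signals exactly, despite the supply noise. In the Grossman--Stiglitz economy, $P^0$ is the usual linear equilibrium. That equilibrium is therefore not even locally unique among continuous monotone prices.

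\subsection{Supply noise and the information in prices}

The speeds determine which branches carry most of the probability at each label. By concentrating different groups of branches on different labels, a scheme can approximate any division of the states into pools.

\begin{theorem}[Approximation by continuous equilibria]\label{thm:density}
Let $x$ be any balanced adjustment and $\varpi$ any weak modulus. There is a sequence of equilibrium prices, each having modulus $\varpi$ and revealing $u$, that converges in probability to $P^0+cx$.
\end{theorem}

These prices need not be monotone, and their continuity constants may grow along the sequence. Since $h(t,t)=0$, the theorem applies to the full-information price.

\begin{corollary}[Approximate full revelation]\label{cor:full}
For all parameter values, there are continuous equilibrium prices $P_N$ such that $P_N\to P^F$ in probability, each trader's holding converges in probability to $r_iz/R$, and
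\[
 \E\Var(\theta\mid P_N)\longrightarrow\Var(\theta\mid s_1,\ldots,s_k)=1/T.
\]
\end{corollary}

The distribution of supply is fixed along this sequence. A linear equilibrium price must respond to supply, and so leaves strictly more payoff uncertainty than the pooled signals. The prices in the corollary also respond to supply, but they let traders distinguish that response from news about the payoff.

\subsection{The regularity that restores uniqueness}

With one informed group, market clearing forces the price to reveal $u$. The construction then approximates every equilibrium.

\begin{theorem}[The threshold for uniqueness]\label{thm:threshold}
Let $k=1$.
\begin{enumerate}
\item Under convergence in probability, the set of continuous equilibrium prices and the set of all equilibrium prices have the same closure. It consists of the prices $P^0+cx$ with $x$ balanced.
\item Suppose $P$ is an equilibrium price and $P(u,\cdot)$ is locally absolutely continuous for almost every $u$. Then $P=P^0$ almost surely. In particular, $P^0$ is the only locally Lipschitz equilibrium price.
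\end{enumerate}
\end{theorem}

Part 1 implies that each discontinuous equilibrium price of \citet{PV} is a limit of continuous ones. For part 2, observe that different values of $u$ must use disjoint sets of prices. Almost all of these sets have length zero. An absolutely continuous function that stays almost everywhere in such a set is constant, so the price conveys nothing beyond $u$. By Theorem~\ref{thm:monotone}, no weak modulus can replace the Lipschitz condition.

\section{Discussion and Extensions}\label{sec:extensions}

\subsection{A continuum of traders}

Suppose a unit mass of traders have risk tolerance $r$ and conditionally independent signals of precision $\tau$. The state is $(\theta,z)$. An equilibrium consists of a Borel price $P(\theta,z)$ and a common Borel demand $X(s,p)$ such that, almost surely, demand is optimal and $\E[X(s,P)\mid\theta,z]=z$. The full-information price is $\theta$. Put
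\begin{gather*}
 u=r\tau\theta-z,\qquad c^{-2}=\tau_0+\tau+r^2\tau^2\tau_z,\qquad \kappa=0,\\
 P^0(u)=c^2\bigl[r\tau\tau_z(u+\bar z)+u/r\bigr],\qquad t=\frac{\theta-P^0(u)}c.
\end{gather*}

\begin{proposition}[The large economy]\label{prop:continuum}
With these definitions, $P^0+cx$ is an equilibrium price if and only if it reveals $u$ and $x$ is balanced. Theorems~\ref{thm:implementation}--\ref{thm:threshold} hold as for $k=1$, with $\theta$ in place of the signal. In particular, a sequence of continuous equilibrium prices converges in probability to the payoff.
\end{proposition}

\subsection{Clearing at every state}

Our equilibria do not contradict the uniqueness theorems of \citet{BD} and \citet{PV}. When $k=1$ and clearing is imposed at every state, each level set of the price lies in a line on which $u$ is constant. Continuity then makes the price a function of $u$. Under~\eqref{eq:equilibrium}, the same restriction holds only outside a null set, and the topological argument is unavailable.

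The exceptional states affect no trader's expected utility and no distribution of prices or trades. One can even redefine a trader's holding on them so that the market clears everywhere. That holding remains measurable with respect to the trader's information completed by null events. Selection by continuity thus depends on how null events are treated. Part 2 of Theorem~\ref{thm:threshold} supplies a selection that does not.

For $k\geq2$, two narrower questions remain open. We do not know whether a nonlinear equilibrium price can be locally Lipschitz. We also do not know whether it can be continuous and clear at every state with demands of the form $X_i(s_i,p)$.

\section{Conclusion}

When markets clear almost surely, the classical noisy rational expectations economies have many continuous equilibria. Some have the usual monotone responses to news and supply. Others come arbitrarily close to full revelation at a fixed level of noise. In the Grossman--Stiglitz economy and the large economy, Lipschitz continuity selects the linear price and no weak modulus does.

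Our equilibria rely on traders observing the price exactly, as the standard model assumes. How much information survives a small error in that observation is a question for further work.

\clearpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section*{Appendices}

Appendices~\ref{app:reduction}--\ref{app:implementation} establish the construction and the monotone equilibria. Appendices~\ref{app:density} and~\ref{app:threshold} prove the approximation and uniqueness results, and Appendix~\ref{app:continuum} treats the large economy. The state has a positive density, so ``almost surely'' and ``Lebesgue-almost everywhere'' agree. Conditional expectations are computed from regular conditional distributions. Those of a normal variable have all exponential moments almost surely.

\section{Proofs of Lemmas~\ref{lem:reduction} and~\ref{lem:pool}}\label{app:reduction}

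\subsection{Proof of Lemma~\ref{lem:reduction}}

\paragraph{Coefficients of $P^0$.}
Eliminating $\xi^0$ from~\eqref{eq:P0} shows that $P^0$ is a combination of $\mu(u)$ and $u_1$ with positive coefficients. Put $S=\sum_{j=2}^k\tau_js_j$ and $v=r_1\tau_1s_1-z$, so that $u_1=v+r_1S$. Normal updating gives, for some $\beta\in(0,1)$,
\[
 T\mu(u)=S+\tau_1\E[s_1\mid u],\qquad
 \E[s_1\mid u]=(1-\beta)\frac S{T-\tau_1}+\beta\,\frac{v+\bar z}{r_1\tau_1}.
\]
Thus $P^0$ has positive coefficients on $S$ and $v$, which proves the first assertion.

\paragraph{Optimal holdings.}
Conditional expected utility is finite and differentiable in the holding. It is strictly concave because the payoff is nondegenerate given the state. The first-order condition is therefore necessary and sufficient.

Suppose $P$ reveals $u$. Up to null events, observing $P$ is then equivalent to observing $(u,x)$. Trader 1 knows $m$, and her optimal holding is $r_1T(m-P)$. Every other trader's information is exactly $(u,x)$. The holdings $r_i\xi$ for $i\geq2$ are Borel functions of $P$ and clear the market by~\eqref{eq:xi}. Since
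\[
 \E[(\theta-P)e^{-\xi\theta}\mid\omega]=(m-P-\xi/T)\,e^{-\xi m+\xi^2/(2T)},
\]
they are optimal if and only if $\E[(m-P-\xi/T)e^{-\xi m}\mid u,x]=0$. Equations~\eqref{eq:xi}--\eqref{eq:x} give
\begin{equation}\label{eq:identities}
 m-P-\xi/T=\sigma(t-x),\qquad \sigma\xi=\sigma\xi^0+\kappa x.
\end{equation}
Also, $m-\sigma t$ is a function of $u$. The optimality condition becomes
\[
 \E\bigl[(t-x)e^{-\kappa xt}e^{-\sigma\xi^0t}\bigm|u,x\bigr]=0.
\]
By~\eqref{eq:P0}, $t$ given $u$ is $N(\sigma\xi^0,1)$. Its density times $e^{-\sigma\xi^0t}$ equals $e^{-t^2/2}$ times a positive function of $u$. Conditioning first on $u$ and then on $x$ shows that the last display is equivalent to balance.

\paragraph{Necessity when $k=1$.}
Trader 1 knows $m$ under any price and holds $r_1T(m-P)$. The others solve the same strictly concave problem in $X/r_i$, so they hold $r_i\hat\xi(P)$ for a common Borel function $\hat\xi$. Clearing gives $u_1=r_1TP-R'\hat\xi(P)$. Thus $P$ reveals $u$ and $\hat\xi(P)=\xi$. The preceding paragraph gives balance.\qed

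\subsection{Proof of Lemma~\ref{lem:pool}}

Let $\pi$ be a nonzero finite measure on $\R$ with all exponential moments. Write $Z(x)=\int e^{-\kappa xt}\pi(\dd t)$, and let $e(x)$ be the mean of the probability measure $e^{-\kappa xt}\pi(\dd t)/Z(x)$. Then
\begin{equation}\label{eq:sign}
 \int(t-x)e^{-\kappa xt}\pi(\dd t)=Z(x)\,[e(x)-x].
\end{equation}
The derivative $e'(x)$ is $-\kappa$ times a variance, so it is nonpositive. Hence~\eqref{eq:sign} has a unique zero. It is positive to the left of that zero, negative to the right, and has a strictly negative derivative there.

Apply this to $\pi=\sum_b|\partial_ab|e^{-b^2/2}\delta_b$, where $\delta_b$ is the unit mass at $b$. The terms $a^{-2}h(\pm(L+1/a),x)$ and all their derivatives vanish as $a\downarrow0$, locally uniformly in $x$. Thus $H$ is smooth, and the implicit-function theorem makes $q$ smooth.

At $x=L$, every inner branch contributes a nonpositive amount to $H$. Each outer pair $\pm b$, with $b\geq L$, contributes a positive multiple of
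\[
 (b-L)e^{-\kappa Lb}-(b+L)e^{\kappa Lb}<0.
\]
So $q<L$. All bounds are uniform because the scheme does not depend on $u$ outside a compact set.\qed

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

\paragraph{Nested grids.}
Put $\pi_\ell=\prod_{1\leq i<\ell}2^{-i}$. We choose lengths $d_1>d_2>\cdots$, with $d_1\leq\delta$ and each $d_\ell/d_{\ell+1}$ an integer. The \emph{cells of level} $\ell$ are the intervals $[id_\ell,(i+1)d_\ell)$, $i\in\mathbb Z$. Each $d_\ell$ is taken small enough that
\begin{equation}\label{eq:mesh}
 \varpi(\Delta)\geq3\Delta/\pi_{\ell+1}\qquad\text{for }0\leq\Delta\leq2d_\ell.
\end{equation}

Given $d_\ell$, choose an interior point $v_{j,I}\in I$ for each $j$ and each level-$\ell$ cell $I\subset[-\ell,\ell]$. Choose these finitely many points to be linearly independent over the rationals. Distinct tuples $(I_1,\ldots,I_J)$ then have distinct sums $\sum_jv_{j,I_j}$. For $d_{\ell+1}$ sufficiently small, there are sets $U_{j,I}\subset I$, each consisting of two adjacent cells of level $\ell+1$ and containing $v_{j,I}$, such that
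\begin{equation}\label{eq:sumsets}
 U_{1,I_1}+\cdots+U_{J,I_J}\quad\text{are disjoint for distinct tuples }(I_1,\ldots,I_J).
\end{equation}
For any other level-$\ell$ cell $I$, let $U_{j,I}$ consist of any two of its subcells of level $\ell+1$.

\paragraph{The codes.}
Fix $j$ and start from Lebesgue measure. At stage $\ell$, redistribute the mass of each level-$\ell$ cell $I$. Leave a fraction $2^{-\ell}$ uniformly spread over $I$, and spread the rest uniformly over $U_{j,I}$. The mass of a level-$\ell$ cell is unchanged at stage $\ell$ and afterwards. It is at least $\pi_\ell d_\ell$. It is at most $2^{1-\ell}d_1$, since no cell receives more than half of its parent's mass.

The cumulative mass functions, normalized to vanish at zero, therefore converge uniformly to a continuous, strictly increasing function $D_j$. It equals the identity on $d_1\mathbb Z$. Set $\Gamma_j=D_j^{-1}$. Then $|\Gamma_j(y)-y|\leq\delta$.

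\paragraph{Continuity.}
Let $\Delta=|y-y'|>0$ and $e=|\Gamma_j(y)-\Gamma_j(y')|$. An interval of length $e\geq2d_\ell$ contains whole level-$\ell$ cells of total length at least $e/3$, so in that case $\Delta\geq\pi_\ell e/3$. If $e\geq2d_1$, this gives $e\leq3\Delta$. Otherwise choose $\ell$ with $2d_{\ell+1}\leq e<2d_\ell$. Either $e\leq\Delta$, or $\Delta<2d_\ell$ and~\eqref{eq:mesh} gives $e\leq3\Delta/\pi_{\ell+1}\leq\varpi(\Delta)$. This proves part 1.

\paragraph{Decoding.}
Let $V_j$ be the set of points that belong, for all sufficiently large $\ell$, to $U_{j,I}$ for their level-$\ell$ cell $I$. The measure $\dd D_j$ puts at most a fraction $2^{-\ell}$ of the mass of $I$ outside $U_{j,I}$. The Borel--Cantelli lemma, applied within each first-level cell, shows that $\R\setminus V_j$ is $\dd D_j$-null. Hence $E_j=D_j(V_j)$ is Borel and has a Lebesgue-null complement.

Take two distinct points of $V_1\times\cdots\times V_J$. For large $\ell$, their coordinates lie in distinct tuples of level-$\ell$ cells inside $[-\ell,\ell]$, and in the corresponding sets $U_{j,I}$. By~\eqref{eq:sumsets}, their coordinate sums differ. This proves part 2.\qed

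\section{Proofs of Theorems~\ref{thm:implementation} and~\ref{thm:monotone}}\label{app:implementation}

\subsection{Proof of Theorem~\ref{thm:implementation}}

We define a coded price for each pool, solve for the branch that balances it, and then verify equilibrium.

\paragraph{The coded price.}
Fix any $\gamma>2c\sup|q_a|$. With $u_0=0$, define
\begin{equation}\label{eq:f}
 f_{i,\pm}(u,a)=P^0(u)+cq(u,a)\pm\gamma(a+u_i),\qquad i=0,\ldots,k.
\end{equation}
List these $J=2(k+1)$ functions as $f_1,\ldots,f_J$. Their average is $P^0+cq$. Their first and second derivatives are bounded, and $|\partial_af_j|\geq\gamma/2$.

Take the codes of Lemma~\ref{lem:code} for a small $\delta\in(0,1)$, and put $\psi_j(y)=\Gamma_j(y)-y$. For a shift $\lambda$, define
\begin{equation}\label{eq:xtilde}
 \tilde x(u,a,\lambda)=q(u,a)+\lambda+\frac1{cJ}\sum_j\psi_j\bigl(f_j(u,a)+c\lambda\bigr).
\end{equation}
Then $P^0+c\tilde x=J^{-1}\sum_j\Gamma_j(f_j+c\lambda)$. Constants in $O(\cdot)$ below may depend on the primitives, the scheme, and $\gamma$. They do not depend on $u$, $a$, $\lambda$, $\delta$, or the codes.

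\paragraph{The balancing equation.}
We replace the branch $L+a$ by a branch $Y(a)$ solving
\begin{equation}\label{eq:ode}
 Y_a=\Phi\bigl(u,a,Y,\tilde x(u,a,\lambda)\bigr),\qquad Y(0)=L,
\end{equation}
where
\[
 \Phi(u,a,Y,x)=\frac{h(L+a,x)-H(u,a,x)}{h(Y,x)}.
\]
A superscript $*$ denotes evaluation at $Y=L+a$ and $x=q(u,a)$. By Lemma~\ref{lem:pool}, $h^*$ is positive and bounded away from zero, and
\begin{equation}\label{eq:base}
 \Phi^*=1,\qquad \Phi_{u_i}^*+\Phi_x^*q_{u_i}=0,\qquad
 \inf\Phi_x^*=\inf(-H_x^*/h^*)>0.
\end{equation}
The middle identity follows by differentiating the first in $u_i$. Fix $\eta>0$ such that, on the tube $|Y-L-a|\leq\eta$, $|x-q|\leq\eta$, the function $\Phi$ is smooth, has bounded first and second derivatives, and lies in $[1/2,2]$.

Put $\rho=|\lambda|+\delta$. Since $\tilde x-q=O(\rho)$, the right side of~\eqref{eq:ode} is $1+O(|Y-L-a|+\rho)$ in the tube. For small $\rho$, Gronwall's inequality shows that the solution exists on $[0,1]$, stays in the tube, and satisfies
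\begin{equation}\label{eq:gronwall}
 Y-L-a=O(\rho),\qquad Y_a-1=O(\rho).
\end{equation}

\paragraph{Dependence on the statistic and the shift.}
Temporarily replace each $\psi_j$ by any smooth function with $|\psi_j|\leq\delta$ and $\psi_j'\geq-1$. The estimate~\eqref{eq:gronwall} still applies. We claim that, for $g\in C^1[0,a]$,
\begin{equation}\label{eq:oscillation}
 \int_0^1|\psi_j'(f_j+c\lambda)|\,\dd\alpha=O(1),\qquad
 \int_0^ag\,\psi_j'(f_j+c\lambda)\,\dd\alpha=O(\delta\|g\|_{C^1}),
\end{equation}
where $f_j$ is evaluated at $(u,\alpha)$. For the first bound, use $|\psi_j'|\leq1+(1+\psi_j')$ and change variables:
\[
 \int_0^1[1+\psi_j'(f_j+c\lambda)]\,\dd\alpha
 \leq\frac2\gamma\bigl(|f_j(u,1)-f_j(u,0)|+2\delta\bigr).
\]
For the second, write the integrand as $(g/\partial_\alpha f_j)\,\partial_\alpha[\psi_j(f_j+c\lambda)]$ and integrate by parts.

Let $v$ be one of $\lambda,u_1,\ldots,u_k$, with $\Phi_\lambda=0$. Differentiating~\eqref{eq:ode} gives
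\[
 Y_v(a)=\int_0^a\mathcal E(\alpha,a)\,[\Phi_v+\Phi_x\tilde x_v]\,\dd\alpha,\qquad
 \mathcal E(\alpha,a)=\exp\int_\alpha^a\Phi_Y,
\]
where the derivatives of $\Phi$ are evaluated along the solution and
\[
 \tilde x_v=(q+\lambda)_v+\frac1{cJ}\sum_j\psi_j'(f_j+c\lambda)\,(f_j+c\lambda)_v.
\]
The coefficients $\mathcal E$, $\Phi_v$, and $\Phi_x$ differ from their starred values by $O(\rho)$. By the first bound in~\eqref{eq:oscillation}, replacing them with those values changes the integral by $O(\rho)$. After this replacement, each $\psi_j'$ is multiplied by a function of $\alpha$ with bounded $C^1$ norm. By the second bound, these terms contribute $O(\delta)$. Using~\eqref{eq:base}, we obtain
\begin{equation}\label{eq:responses}
 Y_{u_i}(a)=O(\rho),\qquad
 Y_\lambda(a)=\int_0^a\mathcal E^*(\alpha,a)\,\Phi_x^*\,\dd\alpha+O(\rho).
\end{equation}

\paragraph{Matching the endpoint.}
By~\eqref{eq:base} and~\eqref{eq:responses}, there is $\rho_0>0$ such that $Y_\lambda(1)$ is bounded below by a positive constant whenever $|\lambda|,\delta\leq\rho_0$. At $\lambda=0$, we have $Y(1)=L+1+O(\delta)$. For small $\delta$, there is thus a unique $\lambda(u)\in[-\rho_0,\rho_0]$ with $Y(1)=L+1$, and $\lambda(u)=O(\delta)$. The implicit-function theorem and~\eqref{eq:responses} give $\nabla\lambda=O(\delta)$. Write $Y(u,a)$ for the resulting solution. Equations~\eqref{eq:gronwall} and~\eqref{eq:responses} show that
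\begin{equation}\label{eq:small}
 \lambda(u)\text{ and }Y(u,a)-L-a\text{ have supremum norms and Lipschitz constants }O(\delta).
\end{equation}

Now return to the actual codes. Their mollifications satisfy $|\psi_j|\leq\delta$ and $\psi_j'\geq-1$ and converge locally uniformly. The bounds in~\eqref{eq:small} do not depend on the mollification. By the Arzel\`a--Ascoli theorem, a subsequence of the pairs $(\lambda,Y)$ converges locally uniformly. Passing to the limit in the integral form of~\eqref{eq:ode} gives a solution for the actual codes that satisfies~\eqref{eq:small} and $Y(u,1)=L+1$. For each $u$, it is a $C^1$ map from $[0,1]$ onto $[L,L+1]$ with derivative in $[1/2,2]$.

\paragraph{The price function.}
Let $A(u,\cdot)$ be the inverse of $Y(u,\cdot)$ on $[L,L+1]$, and let $A=A_0$ elsewhere. On this strip,
\[
 A-A_0=-[Y(u,A)-L-A],
\]
and the difference vanishes on the strip's boundary. By~\eqref{eq:small}, $A-A_0$ has supremum norm and Lipschitz constant $O(\delta)$ on the whole state space. Define
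\begin{equation}\label{eq:price}
 F_j(u,t)=f_j(u,A(u,t))+c\lambda(u),\qquad P=\frac1J\sum_j\Gamma_j(F_j).
\end{equation}
The corresponding adjustment is $x(u,t)=\tilde x(u,A(u,t),\lambda(u))$. It differs from $x^0$ by $O(\delta)$ uniformly, which gives the required approximation when $\delta$ is small.

Each $F_j$ is Lipschitz. Concavity gives $\varpi(Kd)\leq K\varpi(d)$ for $K\geq1$, and $d\leq\varpi(d)/\varpi(1)$ for $d\leq1$. Part 1 of Lemma~\ref{lem:code} therefore shows that $P$ has modulus $\varpi$.

\paragraph{Balance and revelation.}
Fix $u$ and a bounded Borel function $\chi$. Changing variables on each branch gives
\[
 \int_\R h(t,x)\chi(x)\,\dd t
 =\int_0^1\chi(\tilde x)\bigl[H(u,a,\tilde x)-h(L+a,\tilde x)+Y_a\,h(Y,\tilde x)\bigr]\dd a=0,
\]
by~\eqref{eq:ode}. Thus $x$ is balanced.

For each $u$, the function $F_j(u,\cdot)$ is $C^1$ with nonzero derivative in the interior of each branch interval. Its inverse images of null sets are consequently null. By Fubini's theorem, $F_j\in E_j$ almost surely. A one-to-one Borel map defined on a Borel subset of Euclidean space has a Borel image and a Borel inverse \citep[Corollary 15.2]{Kechris}. Part 2 of Lemma~\ref{lem:code} thus shows that $P$ reveals every $F_j$. In the indexing of~\eqref{eq:f},
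\[
 F_{0,+}-F_{0,-}=2\gamma A,\qquad F_{i,+}-F_{i,-}=2\gamma(A+u_i).
\]
So $P$ reveals $(u,A)$, and Lemma~\ref{lem:reduction} makes it an equilibrium price.

Finally, the conditional distribution of the state given $P$ is almost surely supported on at most $M+4$ points. The state is a nondegenerate normal vector of dimension at least two, so its conditional distribution given an affine function has no atoms. Hence $P$ is nonlinear.\qed

\subsection{Proof of Theorem~\ref{thm:monotone}}

Take the grid $-1<0<1$ and speeds $w_1=w_2=1$. The branches are $\pm(1-a)$, $\pm(1+a)$, and $\pm(1+1/a)$. Since $h(\cdot,0)$ is odd, $q=0$. Any $\gamma>0$ is therefore allowed in the preceding proof, and
\[
 F_{i,\pm}=P^0\pm\gamma(A+u_i)+c\lambda(u).
\]
By Lemma~\ref{lem:reduction}, the coefficients of $P^0$ on $s_1,\ldots,s_k,-z$ are all at least some $\beta_0>0$. Choose $\gamma$ so that each $\gamma(A_0+u_i)$ has Lipschitz constant below $\beta_0/3$ as a function of $\omega$. Then choose $\delta$ so that the same is true of $\pm\gamma(A-A_0)+c\lambda$, and so that $\sup|P-P^0|<\epsilon$.

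Every $F_j$ is now strictly increasing in each signal and strictly decreasing in supply. The codes are strictly increasing, so the price~\eqref{eq:price} has the same properties. These prices are nonlinear and converge uniformly to $P^0$ as $\epsilon\downarrow0$. Infinitely many of them are therefore distinct.\qed

\section{Proofs of Theorem~\ref{thm:density} and Corollary~\ref{cor:full}}\label{app:density}

\subsection{Proof of Theorem~\ref{thm:density}}

By Theorem~\ref{thm:implementation}, it suffices to approximate $x$ in probability by adjustments generated by pooling schemes. Let $\varphi$ be the standard normal measure on $\R$. For Borel functions of $t$, identified up to null sets, put
\[
 \dist(y,y')=\int\min\{1,|y-y'|\}\,\dd\varphi.
\]
This defines a separable metric space.

\paragraph{Reduction to finitely many pools.}
For a Borel set $S$ with $\varphi(S)>0$, let $Q(S)$ be the unique zero of $x\mapsto\int_Sh(t,x)\,\dd t$, given by~\eqref{eq:sign}. If $\varphi(S\triangle S')\to0$, the integrals over $S'$ converge at each $x$. The strict sign change then gives $Q(S')\to Q(S)$.

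Fix a balanced function $y$ and $\eta\in(0,1)$. Choose disjoint intervals $I_1,\ldots,I_D$ of length at most $\eta$ such that the sets $S_l=y^{-1}(I_l)$ have positive measure and total measure above $1-\eta$. Disintegrate $\varphi$ according to the value $v$ of $y$. By balance, the zero of~\eqref{eq:sign} for the conditional measure at $v$ is $v$ itself, for almost every $v$. At any other $x$, that expression has the sign of $v-x$. Integrating over $v\in I_l$ shows that $Q(S_l)$ lies in the closure of $I_l$.

Choose disjoint nonempty sets $S_l'$, each a finite union of bounded dyadic intervals, such that
\[
 \sum_l\varphi(S_l\triangle S_l')<\eta,\qquad |Q(S_l')-Q(S_l)|<\eta.
\]

\paragraph{A scheme for these pools.}
Let $\beta_0,\ldots,\beta_D$ be smooth probability densities on $[0,1]$ with disjoint supports. For a large integer $N$, use the grid of mesh $2^{-N}$ on $[-N,N]$. Each $S_l'$ is a union of its cells. Give every cell in $S_l'$ the speed
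\[
 2^{-N}\bigl[(1-1/N)\beta_l(a)+1/N\bigr],
\]
and use $\beta_0$ in the same formula for the remaining cells. This defines a pooling scheme that does not depend on $u$.

Fix $l\geq1$ and $x\in\R$. Uniformly over labels with $\beta_l(a)\geq\eta$,
\[
 H(a,x)=\beta_l(a)\int_{S_l'}h(t,x)\,\dd t+o(1)\qquad\text{as }N\to\infty.
\]
Indeed, the terms containing $\beta_l$ form a Riemann sum over $S_l'$, and the other densities vanish at these labels. The constant parts of the speeds contribute $O(1/N)$. The four outer branches contribute at most $4\sup_{|t|\geq N}t^2|h(t,x)|$.

Evaluate this expansion at $x=Q(S_l')\pm\eta$. For large $N$, the sign property of~\eqref{eq:sign} gives $|q(a)-Q(S_l')|<\eta$ whenever $\beta_l(a)\geq\eta$. Hence $|x^0-y|\leq3\eta$ at every point of $S_l\cap S_l'$ with such a label.

Within a cell of $S_l'$, labels with $\beta_l(a)<\eta$ occupy at most a fraction $\eta+1/N$ of its length. For large $N$, all these points together have $\varphi$-measure at most $2(\eta+1/N)$. The complement of $\bigcup_l(S_l\cap S_l')$ has measure at most $2\eta$. Thus $\dist(x^0,y)\leq8\eta$ for all sufficiently large $N$.

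\paragraph{Dependence on the statistic.}
Let $x$ be a balanced adjustment. By separability and inner regularity, there are balanced functions $y_1,\ldots,y_G$ and disjoint compact sets $C_1,\ldots,C_G\subset\R^k$ such that
\[
 \Pr\Bigl(u\in\bigcup_gC_g\Bigr)>1-\eta,\qquad
 \dist(x(u,\cdot),y_g)<\eta\quad\text{for }u\in C_g.
\]
Apply the preceding construction to each $y_g$ with a common $N$, obtaining speeds $w_\nu^g(a)$ on a common grid. Choose a smooth partition of unity $\zeta_1,\ldots,\zeta_G$ on $\R^k$, with $\zeta_g=1$ on $C_g$ and with $\zeta_2,\ldots,\zeta_G$ compactly supported. The speeds
\[
 w_\nu(u,a)=\sum_g\zeta_g(u)w_\nu^g(a)
\]
define a pooling scheme. Its adjustment satisfies $\dist(x^0(u,\cdot),x(u,\cdot))\leq9\eta$ on $\bigcup_gC_g$.

Letting $\eta\downarrow0$ gives convergence in measure under the product of the law of $u$ and $\varphi$. This probability measure is equivalent to the law of $(u,t)$, so the convergence also holds in probability.\qed

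\subsection{Proof of Corollary~\ref{cor:full}}

Apply Theorem~\ref{thm:density} to $x=t$, and write $x_N$ and $\xi_N$ for the resulting adjustments and residual holdings. The holdings in Lemma~\ref{lem:reduction} are affine in the state and the price, and equal $r_iz/R$ at $P^F$. They therefore converge as stated.

Since $P_N$ reveals $u$, it reveals $m_N=P_N+\xi_N/T$. By~\eqref{eq:identities}, $m-m_N=\sigma(t-x_N)\to0$ in probability. Let $[\cdot]_B$ denote truncation to $[-B,B]$. Dominated convergence gives
\[
 \limsup_N\E\Var(m\mid P_N)\leq\lim_N\E(m-[m_N]_B)^2=\E(m-[m]_B)^2.
\]
The right side tends to zero as $B\to\infty$. Finally, $\E\Var(\theta\mid P_N)=1/T+\E\Var(m\mid P_N)$.\qed

\section{Proof of Theorem~\ref{thm:threshold}}\label{app:threshold}

\paragraph{The closure.}
Every equilibrium adjustment is balanced by Lemma~\ref{lem:reduction}. Every balanced adjustment is a limit of continuous equilibrium adjustments by Theorem~\ref{thm:density}. It remains to show that balance is preserved under convergence in probability.

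Let balanced $x_N$ converge to $x$, and pass to an almost surely convergent subsequence. For almost every $u$, each $x_N(u,\cdot)$ is balanced and these functions converge almost everywhere to $x(u,\cdot)$. For continuous compactly supported $\chi$, the function $\sup_v|h(t,v)\chi(v)|$ is integrable in $t$. Dominated convergence gives~\eqref{eq:balance} for $x(u,\cdot)$ and every such $\chi$. A locally finite signed measure is determined by its integrals against these functions, so~\eqref{eq:balance} holds for all bounded Borel $\chi$ with compact support.

\paragraph{Absolutely continuous prices.}
By Lemma~\ref{lem:reduction}, $u=g(P)$ almost surely for a Borel function $g$. The sets $g^{-1}(\{u\})$ are disjoint, so at most countably many have positive Lebesgue measure. For almost every $u$, the function $P(u,\cdot)$ is therefore locally absolutely continuous and takes values in a null set for almost every $t$.

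A locally absolutely continuous function has derivative zero almost everywhere on the inverse image of a null set \citep{SV}. Hence $P(u,\cdot)$ is constant, and so is $x(u,\cdot)$. For a constant $x$,
\[
 \int_\R h(t,x)\,\dd t=-\sqrt{2\pi}\,(1+\kappa)\,x\,e^{\kappa^2x^2/2}.
\]
Balance forces $x=0$, so $P=P^0$ almost surely. Conversely, $x=0$ is balanced, and $P^0$ is a nonconstant affine function of the scalar $u$. It reveals $u$ and is an equilibrium price.\qed

\section{Proof of Proposition~\ref{prop:continuum}}\label{app:continuum}

Let $\pi_p$ be the conditional distribution of $\theta$ given $P=p$. A trader with signal $s$ has posterior proportional to $e^{\tau s\theta-\tau\theta^2/2}\pi_p(\dd\theta)$. She therefore chooses $X$ to minimize
\begin{equation}\label{eq:large}
 \int\exp\Bigl\{-\frac{(X-r\tau s)(\theta-p)}r-\frac{\tau\theta^2}2\Bigr\}\pi_p(\dd\theta).
\end{equation}

\paragraph{Sufficiency.}
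If $P$ reveals $u$, the demand $X=r\tau s-u$ is a Borel function of the signal and price and clears the market. By convexity of~\eqref{eq:large}, it is optimal if and only if
\[
 \E\bigl[(\theta-P)e^{u\theta/r-\tau\theta^2/2}\bigm|u,x\bigr]=0.
\]
The density of $\theta$ given $u$ is proportional to $\exp\{-\tau_0\theta^2/2-\tau_z(r\tau\theta-u-\bar z)^2/2\}$. Multiplying it by $e^{u\theta/r-\tau\theta^2/2}$ gives $e^{-t^2/2}$ times a positive function of $u$. Since $\theta-P=c(t-x)$, optimality is equivalent to balance with $\kappa=0$.

\paragraph{Necessity.}
Consider any equilibrium. On the event that $\pi_P$ is a point mass, an optimal demand exists only if $P=\theta$. Clearing then makes $z$ equal to a fixed Borel function of $\theta$, which has probability zero.

Thus~\eqref{eq:large} is almost surely strictly convex. It depends on $X$ and $s$ only through $X-r\tau s$. Hence $X(s,p)=r\tau s+G(p)$ for almost every $s$, at almost every realized price, with $G$ Borel. Clearing gives $G(P)=-u$. So $P$ reveals $u$, and the preceding paragraph gives balance.

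The price $P^0$ is strictly increasing in $\theta$ and strictly decreasing in $z$. The proofs of Theorems~\ref{thm:implementation}--\ref{thm:threshold} use the economy only through these signs, the equilibrium characterization just proved, and the nondegenerate normal law of $(u,t)$. They allow $\kappa=0$ and apply unchanged. Taking $x=t$ in Theorem~\ref{thm:density} gives prices converging to $\theta$.\qed

\end{document}
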